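\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HI}{H^\infty}
\newcommand{\Bes}{\mathcal{B}}
\newcommand{\Mih}{\mathcal{M}}
\newcommand{\ddyad}{\dot{\varphi}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\com}{com}
\let\Re=\relax \DeclareMathOperator{\Re}{Re}
\let\Im=\relax \DeclareMathOperator{\Im}{Im}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Paley-Littlewood Decomposition from Bounded Blocks]
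{Paley-Littlewood Decomposition from Uniformly Bounded Dyadic Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the generator of a symmetric contraction semigroup on any $\sigma$-finite measure space, we derive the Paley-Littlewood decomposition from the necessary condition that its dyadic blocks be uniformly bounded. A bound on $L^p$ gives the decomposition on $L^q$ for all $q$ strictly between $p$ and $p'$, and the endpoint fails for every partition of unity. If all smooth dyadic blocks are uniformly bounded on $L^p$, we obtain the decomposition and a Mihlin calculus on $L^p$ itself, with a logarithmic loss of smoothness. The same method shows that the angle of the $\HI$ calculus equals the angle of sectoriality. Without contractivity these results fail, already on $\ell^p$.
\end{abstract}

\maketitle

\section{Introduction}

A Paley-Littlewood decomposition for an operator $A$ on $L^q(\Omega)$ is an equivalence
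\begin{equation}\label{Equ Intro PL}
\|f\|_q\cong\Bigl\|\Bigl(\sum_{n\in\Z}|\ddyad_n(A)f|^2\Bigr)^{\frac12}\Bigr\|_q,
\end{equation}
where $\ddyad_n=\ddyad(2^{-n}\cdot)$ is a smooth dyadic partition of unity on $\R_+$. It is the basis of the theory of function spaces attached to $A$. Kriegler and Weis \cite[Theorems 4.1 and 4.5]{KW1} proved it, on general Banach spaces and for all fractional domains, when $A$ has a Mihlin calculus $\Mih^\alpha$. For the corresponding Besov decomposition they need only the weaker $\Mih^\alpha_1$ calculus, which controls one dyadic block at a time.

The difficulty lies in passing from single blocks to their sum. For Fourier multipliers on $\R^d$ this was done by Carbery \cite{Car} and Seeger \cite{See}. For spectral multipliers one usually assumes a doubling measure and off-diagonal estimates, see \cite{DOS}, \cite[Theorem 3.1]{SYY} and \cite{COSY}. The abstract theory assumes instead that the blocks are $R$-bounded \cite{KW2}, or that the imaginary powers of $A$, which already involve all scales, grow polynomially \cite{Me,CDMY}. For general sectorial operators, norm bounds for the blocks are known to be insufficient \cite{KW2}. We show that they suffice when $e^{-tA}$ is a symmetric contraction semigroup. No metric, kernel estimate, doubling property or $R$-bound is assumed.

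Here is the main result (Theorem \ref{Thm PL}). Suppose that for one partition of unity and one $p\in[1,\infty]$,
\begin{equation}\label{Equ Intro blocks}
\sup_{n\in\Z}\|\ddyad_n(A)\|_{p\to p}<\infty.
\end{equation}
Then for $|\frac1q-\frac12|<|\frac1p-\frac12|$ and all $\theta\in\R$,
\[
\|A^\theta f\|_q\cong\Bigl\|\Bigl(\sum_{n\in\Z}|2^{n\theta}\ddyad_n(A)f|^2\Bigr)^{\frac12}\Bigr\|_q.
\]
Since \eqref{Equ Intro PL} trivially bounds the blocks on $L^q$, the decomposition holds for all $1<q<\infty$ if and only if \eqref{Equ Intro blocks} holds for all $1<p<\infty$. It is natural to expect that one may also take $q=p$. This is false, for every partition of unity and every $p\in(1,\infty)\setminus\{2\}$ (Theorem \ref{Thm endpoint}).

The exponent $p$ itself is reached if one controls all smooth blocks. On $L^p$, $1<p<\infty$, an $\Mih^\alpha_1$ calculus implies an $\Mih^\beta$ calculus for every $\beta>\alpha$, and hence \eqref{Equ Intro PL}. More precisely,
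\begin{equation}\label{Equ Intro BIP}
\|A^{i\xi}\|_{p\to p}\le C(1+|\xi|)^\alpha\bigl(\log(2+|\xi|)\bigr)^{|\frac12-\frac1p|}
\end{equation}
(Theorem \ref{Thm calculus}). The logarithm is the one found by Seeger on $\R^d$. At least for $0<\alpha<|1-\frac2p|$ it cannot be improved, so that one cannot take $\beta=\alpha$. As a consequence, the norm bound $\|e^{-zA}\|_{p\to p}\le C(|z|/\Re z)^\alpha$ gives H\"ormander's multiplier theorem of any order $\beta>\alpha+\frac12$. This is the order obtained in \cite[Theorem 1.1]{KW2} from the corresponding $R$-bound.

The method also applies to holomorphic multipliers. After the work of Stein \cite{St} and Cowling \cite{Cow}, Carbonaro and Dragi\v cevi\'c \cite{CD} found the best angle of $\HI$ calculus on $L^p$ that is valid for all symmetric contraction semigroups simultaneously; see \cite{He} for a recent vector-valued extension. We determine the angle for each individual generator: it equals the angle of sectoriality on $L^p$ (Theorem \ref{Thm angle}).

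Our positive results concern a smaller class of operators than \cite{KW1}, and some such restriction is unavoidable. Theorem \ref{Thm general} gives a self-adjoint operator that has an $\HI$ calculus and an $\Mih^1_1$ calculus on every $\ell^p$, $1<p<\infty$, but no Paley-Littlewood decomposition for $p\ne2$. Its $\HI$ angle is positive, although it is $0$-sectorial. Kalton \cite{Kal} first separated these two angles, and Kalton, Lorist and Weis \cite{KLW} did so on a closed subspace of $L^p$. We know of no earlier example on an $L^p$ space itself.

Section \ref{Sec Prelims} collects the known facts that we use. Section \ref{Sec Commutators} contains the central estimate. We test a square function against a weight, smooth the weight with the semigroup, and commute it through the blocks. The decay of the $L^s$ norm of the weight along the semigroup takes the place of geometry. The main theorem is proved in Section \ref{Sec PL} and the results on functional calculus in Section \ref{Sec Calculus}. Section \ref{Sec Examples} gives an application to non-doubling spaces and the counterexamples.

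\section{Preliminaries}\label{Sec Prelims}

\subsection{Symmetric contraction semigroups}\label{Subsec Semigroups}

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. For an operator $T$ on $L^2$, let $\|T\|_{p\to p}\in[0,\infty]$ be the best constant in $\|Tf\|_p\le C\|f\|_p$ for $f\in L^2\cap L^p$. Except in Subsection \ref{Subsec General}, $A$ is an injective nonnegative self-adjoint operator on $L^2$ such that $P_t=e^{-tA}$ satisfies
\[
\|P_t\|_{p\to p}\le1\qquad(t>0,\ 1\le p\le\infty).
\]
We then say that $A$ generates a symmetric contraction semigroup. Injectivity serves only to avoid subtracting the projection onto the kernel. The operators $m(A)$ are defined by the spectral theorem, so that $\|m(A)\|_{p\to p}=\|\overline m(A)\|_{p'\to p'}$. We put $\Sigma_\omega=\{z\ne0:|\arg z|<\omega\}$ and write $\|m\|_{\infty,\omega}$ for the norm of $\HI(\Sigma_\omega)$.

We use three classical results.

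\begin{enumerate}
\item There is a strongly continuous symmetric contraction semigroup of positive operators $S_t=e^{-tB}$, with $B$ not necessarily injective, such that $|P_tf|\le S_t|f|$. This is the modulus semigroup of Kipnis \cite{Kip} and Kubokawa \cite{Kub}; see also \cite[Theorem 3.1]{Tag}. For $f\ge0$, $S_tf$ is the supremum of the increasing net $|P_{t_1}|\cdots|P_{t_n}|f$, $t_1+\dots+t_n=t$, so its symmetry follows by reversing the order of the factors. If $P_t$ is positive, then $S_t=P_t$.
\item For $1<s<\infty$ one has $\|\sup_{t>0}|S_tw|\|_s\le C_s\|w\|_s$ \cite{St,Cow}.
\item For $1<p<\infty$ and $\omega>\pi|\frac12-\frac1p|$ one has $\|m(A)\|_{p\to p}\le C_{p,\omega}\|m\|_{\infty,\omega}$ \cite{Cow}.
\end{enumerate}

\subsection{Square functions}

For a finite family $\ff=(f_k)_{k\in F}$, $F\subset\Z$, we write $|\ff|=(\sum_k|f_k|^2)^{1/2}$ and $\|\ff\|_q=\||\ff|\|_q$. All estimates below are uniform in $F$. They pass to infinite sums of spectral multipliers by strong convergence in $L^2$ and Fatou's lemma. We set
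\[
\Psi_n(\lambda)=\lambda^{2n}e^{-3\lambda}\qquad(n\ge1).
\]

\begin{lem}\label{Lem gluing}
Let $1<q<\infty$, $\tau>0$ and $t_k=\tau2^{-k}$. Let $T_k$, $k\in F$, be bounded functions of $A$ with $\|(P_{t_k}T_kf_k)_k\|_q\le R\|\ff\|_q$ for all $\ff$. Then
\[
\Bigl\|\sum_{k\in F}\Psi_n(t_kA)T_k\Bigr\|_{q\to q}\le C_{n,q}R.
\]
\end{lem}

\begin{proof}
Let $\psi(\lambda)=\lambda^ne^{-\lambda}$. On each $\Sigma_\omega$ with $\omega<\frac\pi2$, the sum $\sum_k|\psi(t_k\cdot)|$ is bounded independently of $\tau$. By (3) and Khintchine's inequality, $\|(\psi(t_kA)f)_k\|_p\le C_{n,p}\|f\|_p$ for $1<p<\infty$. Apply this with $p=q$ and $p=q'$ to the identity
\[
\sum_k\spr{\Psi_n(t_kA)T_kf}{g}=\sum_k\spr{P_{t_k}T_k\psi(t_kA)f}{\psi(t_kA)g}.\qedhere
\]
\end{proof}

\subsection{Partitions of unity and Mihlin classes}\label{Subsec Classes}

A dyadic partition of unity is a sequence $\ddyad_n=\ddyad(2^{-n}\cdot)$, where $\ddyad\in C_c^\infty(\R_+)$ is real, $\supp\ddyad\subset[\frac12,2]$ and $\sum_{n\in\Z}\ddyad_n=1$. Note that $\ddyad(1)=1$ and that $\ddyad_0+\ddyad_1=1$ on $[1,2]$. Following \cite[Theorem 4.1]{KW1}, we say that $A$ has the Paley-Littlewood decomposition on $L^q$, $1<q<\infty$, if for $f\in L^2\cap L^q$,
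\begin{equation}\label{Equ PL}
\|f\|_q\cong\Bigl\|\Bigl(\sum_{n}|\ddyad_n(A)f|^2\Bigr)^{\frac12}\Bigr\|_q
\cong\sup_{|a_n|\le1}\Bigl\|\sum_na_n\ddyad_n(A)f\Bigr\|_q.
\end{equation}
By Khintchine's inequality and duality, as in the proof of Theorem \ref{Thm PL} below, this is equivalent to
\begin{equation}\label{Equ unconditional}
\sup_{|a_n|\le1}\Bigl\|\sum_na_n\ddyad_n(A)\Bigr\|_{q\to q}<\infty.
\end{equation}
In particular it holds on $L^q$ if and only if it holds on $L^{q'}$.

Let $\Bes^\alpha_{r,u}$ be the Besov spaces on $\R$, and $\|m\|_{\Mih^\alpha}=\|m\circ\exp\|_{\Bes^\alpha_{\infty,1}}$. The operator $A$ has an $\Mih^\alpha$ calculus on $L^p$ if $\|m(A)\|_{p\to p}\le C\|m\|_{\Mih^\alpha}$. For $1\le r\le\infty$ and $\alpha>\frac1r$ we consider the condition on single blocks
\begin{equation}\label{Equ local}
\sup_{k\in\Z}\|\phi(2^{-k}A)\|_{p\to p}\le C\|\phi\|_{\Bes^\alpha_{r,1}}\qquad(\phi\in C_c^\infty,\ \supp\phi\subset[\tfrac14,4]).
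\end{equation}
For $r=\infty$ this is the $\Mih^\alpha_1$ calculus of \cite[Definition 3.8]{KW1}. Finally we put
\[
\|m\|_{\beta,r}=\sup_{k\in\Z}\|\ddyad\cdot m(2^k\cdot)\|_{\Bes^\beta_{r,\infty}}.
\]
Then $\|m\|_{\beta,\infty}\le C\|m\|_{\Mih^\beta}$, and $\|m\|_{\beta,2}$ is dominated by the H\"ormander norm $\sup_{t>0}\|\ddyad\cdot m(t\cdot)\|_{W^\beta_2}$.

\section{Square function estimates from commutators}\label{Sec Commutators}

In this section $2<q<\infty$ is fixed, and
\[
\frac1\rho=\frac12-\frac1q,\qquad s=\frac\rho2,\qquad t_k=\tau2^{-k}\quad(k\in\Z),
\]
where $\tau>0$ is arbitrary. Thus $s>1$ is the conjugate exponent of $q/2$. Constants depend only on $q$.

We first measure the smoothness of a function relative to $S_t$. Let $v=\sum_{i=1}^Nc_i1_{E_i}$ be real, with disjoint sets $E_i$ of finite measure. Let $E_0$ be the complement of their union and $c_0=0$. For $j\ge1$ and $i\ge0$ put $m_{ij}=\int_{E_i}S_t1_{E_j}\,d\mu$, and set $m_{j0}=m_{0j}$, $m_{00}=0$. This matrix is symmetric and nonnegative, and $\sum_im_{ij}\le\mu(E_j)$. The quantity
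\[
\osc_t(v)=\Bigl(\sum_{i,j\ge0}|c_i-c_j|^\rho m_{ij}\Bigr)^{\frac1\rho}
\]
is unchanged when the partition is refined. It is a seminorm with $\osc_t(v)\le2\|v\|_\rho$, so it extends by continuity to all real $v\in L^\rho$.

\begin{defi}
For real $v\in L^\rho$ let $\|v\|_*=\sup_{t>0}t^{-1/\rho}\osc_t(v)$. If $T$ is bounded on $L^2$ and on $L^q$, put $[T,v]f=T(vf)-vTf$. Let $\com(T)\in[0,\infty]$ be the least constant such that
\[
\|[T,v]f\|_2\le\com(T)\,\|v\|_*\|f\|_q\qquad(\|v\|_*<\infty,\ f\in L^q).
\]
\end{defi}

Both $\|\cdot\|_*$ and $\com$ satisfy the triangle inequality. If $\|T\|_{2\to2}\le M$ and $\|T\|_{q\to q}\le M$, H\"older's inequality gives
\begin{equation}\label{Equ trivial}
\|[T,v]f\|_2\le2M\|v\|_\rho\|f\|_q.
\end{equation}

\begin{lem}\label{Lem seminorm}~
\begin{enumerate}
\item If $\Phi:\R\to\R$ is $1$-Lipschitz and $\Phi(0)=0$, then $\|\Phi\circ v\|_*\le\|v\|_*$.
\item $\com(P_t)\le t^{1/\rho}$.
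\item If $v\ge0$ and $v^s\in D(B^{1/2})$, then $\|v\|_*^\rho\le2\|B^{1/2}v^s\|_2^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove inequalities for $\osc_t$ and simple functions; they extend by density. For (1), $\osc_t(\Phi\circ v)\le\osc_t(v)$ is immediate. For (2), let $v,f,h$ take the values $c_i,f_i,h_i$ on a common partition. Since $|\spr{P_t1_{E_j}}{1_{E_i}}|\le m_{ij}$ and $\frac1\rho+\frac1q+\frac12=1$,
\[
|\spr{[P_t,v]f}{h}|\le\sum_{i,j\ge1}|c_j-c_i||f_j||h_i|m_{ij}\le\osc_t(v)\|f\|_q\|h\|_2.
\]
For (3) we use
\begin{equation}\label{Equ powers}
|a-b|^\rho\le|a^s-b^s|^2\qquad(a,b\ge0).
\end{equation}
It gives $\osc_t(v)^\rho\le\sum_{i,j}(c_i^s-c_j^s)^2m_{ij}\le2\spr{(I-S_t)v^s}{v^s}$. For $v^s\in D(B^{1/2})$ the right hand side is at most $2t\|B^{1/2}v^s\|_2^2$.
\end{proof}

The following proposition converts norm bounds into a square function estimate. The commutator bound enters only through its logarithm.

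\begin{prop}\label{Prop log}
Let $T_k$, $k\in F$, satisfy $\|T_k\|_{2\to2}\le M$, $\|T_k\|_{q\to q}\le M$ and $\com(T_k)\le Kt_k^{1/\rho}$. Then
\[
\|(P_{t_k}T_kf_k)_k\|_q\le CM\bigl(\log(2+K/M)\bigr)^{\frac1\rho}\|\ff\|_q.
\]
\end{prop}

The proof rests on a decomposition of weights. Its role is that of the splitting into a predictable part and an $\ell^q$ part in the Burkholder-Rosenthal inequality \cite{Bur}, and \eqref{Equ entropy} below is an integrated form of the Stroock-Varopoulos inequality \cite{Var}. For $w\ge0$ with $\|w\|_s\le1$ and integers $L\ge1$, define
\begin{equation}\label{Equ weights}
u_k=(S_{t_k}w)^{\frac12},\qquad u_{k,L}=\bigl(S_{2^Lt_k}(u_k^s)\bigr)^{\frac1s}.
\end{equation}

\begin{lem}\label{Lem weights}
One has $\|\sup_ku_k\|_\rho\le C$, $\|u_{k,L}\|_\rho\le1$, and
\[
\sum_{k\in\Z}\|u_k-u_{k,L}\|_\rho^\rho\le CL,\qquad\sum_{k\in\Z}t_k\|u_{k,L}\|_*^\rho\le CL2^{-L}.
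\]
\end{lem}

\begin{proof}
The first two bounds follow from the maximal theorem and the contractivity of $S_t$. For the others we claim that, if $0\le W\in L^s$ and $Y=W^{s/2}$,
\begin{equation}\label{Equ entropy}
\|Y\|_2^2-\|S_tY\|_2^2\le\max\Bigl(1,\frac1{s-1}\Bigr)\bigl(\|W\|_s^s-\|S_tW\|_s^s\bigr).
\end{equation}
Here $\|Y\|_2^2=\|W\|_s^s$. For $s\ge2$ the claim follows from $(S_tW)^{s/2}\le S_tY$. For $1<s<2$ write $W=Y^{2(s-1)/s}(W^s)^{(2-s)/s}$. The two exponents add up to $1$, so H\"older's and Young's inequalities give
\[
(S_tW)^s\le(S_tY)^{2(s-1)}\bigl(S_t(W^s)\bigr)^{2-s}\le(s-1)(S_tY)^2+(2-s)S_t(W^s).
\]
Integration proves \eqref{Equ entropy}.

The function $H(t)=\|S_tw\|_s^s$ is nonincreasing with values in $[0,1]$. Put $Y_k=u_k^s$ and $D_k=\|Y_k\|_2^2-\|S_{2^Lt_k}Y_k\|_2^2$. By \eqref{Equ entropy} with $W=S_{t_k}w$, we have $D_k\le C(H(t_k)-H(2^{L+1}t_k))$. The sum telescopes, and $\sum_kD_k\le C(L+1)$.

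Let $t=2^Lt_k$. For $x\ge0$ both $(1-e^{-x})^2$ and $2xe^{-2x}$ are at most $1-e^{-2x}$. Hence \eqref{Equ powers}, Lemma \ref{Lem seminorm} (3) and the spectral theorem for $B$ give
\[
\|u_k-u_{k,L}\|_\rho^\rho\le\|Y_k-S_tY_k\|_2^2\le D_k,\qquad
\|u_{k,L}\|_*^\rho\le2\|B^{\frac12}S_tY_k\|_2^2\le\frac{D_k}{t}.
\]
Summing over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop log}]
Let $w\ge0$, $\|w\|_s\le1$. As $|P_tg|^2\le S_t|g|^2$ and $S_t$ is symmetric,
\[
\int w\sum_k|P_{t_k}T_kf_k|^2\,d\mu\le\sum_k\|u_kT_kf_k\|_2^2.
\]
Now $u_kT_kf_k=T_k(u_kf_k)-[T_k,u_k]f_k$, and $\sum_k\|u_kf_k\|_2^2\le\|\sup_ku_k\|_\rho^2\|\ff\|_q^2$. Taking the supremum over $w$, we obtain
\begin{equation}\label{Equ reduction}
\|(P_{t_k}T_kf_k)_k\|_q\le CM\|\ff\|_q+\sup_w\Bigl(\sum_k\|[T_k,u_k]f_k\|_2^2\Bigr)^{\frac12}.
\end{equation}
The bound on $\com(T_k)$ has not been used so far. By that bound and \eqref{Equ trivial},
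\[
\|[T_k,u_k]f_k\|_2\le\bigl(2M\|u_k-u_{k,L}\|_\rho+Kt_k^{1/\rho}\|u_{k,L}\|_*\bigr)\|f_k\|_q.
\]
Apply H\"older's inequality in $k$ with exponents $\rho$ and $q$, and use $\sum_k\|f_k\|_q^q\le\|\ff\|_q^q$. By Lemma \ref{Lem weights}, the last term of \eqref{Equ reduction} is at most $CL^{1/\rho}(M+K2^{-L/\rho})\|\ff\|_q$. Choose $L=\lceil\rho\log_2(2+K/M)\rceil$.
\end{proof}

\section{Decompositions of Triebel-Lizorkin type}\label{Sec PL}

We now prove the main theorem. Nothing is assumed about any compactly supported function of $A$ other than the given blocks.

\begin{thm}\label{Thm PL}
Let $A$ generate a symmetric contraction semigroup and let $(\ddyad_n)$ be a dyadic partition of unity. Assume that $\sup_n\|\ddyad_n(A)\|_{p\to p}<\infty$ for some $p\in[1,\infty]$, and let $|\frac1q-\frac12|<|\frac1p-\frac12|$. Then $A$ has the Paley-Littlewood decomposition \eqref{Equ PL} on $L^q$, and $\sum_n\ddyad_n(A)f$ converges unconditionally to $f$ for every $f\in L^q$. Moreover, for $\theta\in\R$ and $f\in D(A^\theta)\subset L^2$,
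\begin{equation}\label{Equ fractional}
\|A^\theta f\|_q\cong\Bigl\|\Bigl(\sum_{n\in\Z}|2^{n\theta}\ddyad_n(A)f|^2\Bigr)^{\frac12}\Bigr\|_q,
\end{equation}
where each side is finite if the other is.
\end{thm}

The theorem follows from a multiplier estimate. Call $\mathcal F\subset C_c^\infty(\R_+)$ bounded if its elements have support in one compact subset of $\R_+$ and their derivatives of each order are uniformly bounded.

\begin{prop}\label{Prop open}
Let $2<q<p<\infty$ and $\theta\in\R$, and let $\mathcal F$ be bounded. If $\phi_k\in\mathcal F$ and $\|\phi_k(2^{-k}A)\|_{p\to p}\le M$ for $k\in F$, then
\[
\Bigl\|\sum_{k\in F}(2^{-k}A)^\theta\phi_k(2^{-k}A)\Bigr\|_{q\to q}\le C(p,q,\theta,\mathcal F,M).
\]
\end{prop}

Proposition \ref{Prop log} does not apply here, because we have no bound for $\com(\phi_k(2^{-k}A))$. The next lemma is a substitute for bounded functions $f$. A sequence is called rapidly decreasing if it is $O(N^{-\gamma})$ for every $\gamma$.

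\begin{lem}\label{Lem restricted}
Let $2<q<p<\infty$ and let $\mathcal F$ be bounded. Let $T=\phi(tA)$ with $\phi\in\mathcal F$, $t>0$ and $\|T\|_{p\to p}\le M$. There are a constant $C$ and a rapidly decreasing sequence $(\delta_N)$, depending only on $p,q,\mathcal F,M$, such that
\[
\|[T,v]f\|_2\le\bigl(\delta_N\|v\|_\rho+Ce^{2N}t^{1/\rho}\|v\|_*\bigr)\|f\|_2^{2/q}
\]
for all $N\ge1$, all real $v\in L^\rho$ and all $f\in L^2$ with $|f|\le1$.
\end{lem}

\begin{proof}
Extend $g(x)=\phi(-\log x)$ by zero from $(0,1)$ to $[-\pi,\pi]$. Its Fourier coefficients $g_n$ decrease rapidly, uniformly for $\phi\in\mathcal F$. Since $T=g(P_t)$, the operators $T_N=\sum_{|n|\le N}g_ne^{inP_t}$ satisfy $\|T-T_N\|_{2\to2}\le\varepsilon_N$, where $\varepsilon_N>0$ decreases rapidly. By Lemma \ref{Lem seminorm} (2),
\[
\com(e^{inP_t})\le\sum_{j\ge1}\frac{|n|^j}{j!}(jt)^{1/\rho}\le|n|e^{|n|}t^{1/\rho}.
\]
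Hence $\com(T_N)\le Ce^{2N}t^{1/\rho}$.

We may assume $v\ne0$ and $a=\|f\|_2^2>0$. Then $\|f\|_r\le a^{1/r}$ for $r\ge2$. Put $h=\varepsilon_N^{-1/2}\|v\|_\rho a^{-1/\rho}$, and split $v=v'+v''$ with $v'=\max(-h,\min(v,h))$. Define $\sigma<\rho$ by $\frac1\sigma=\frac12-\frac1p$. Then $\|v''\|_\sigma\le h^{1-\rho/\sigma}\|v\|_\rho^{\rho/\sigma}$, and
\begin{align*}
\|[T,v'']f\|_2&\le C\|v''\|_\sigma\,a^{1/p}\le C\varepsilon_N^{(\rho/\sigma-1)/2}\|v\|_\rho\,a^{1/q},\\
\|[T-T_N,v']f\|_2&\le2\varepsilon_Nh\,a^{1/2}=2\varepsilon_N^{1/2}\|v\|_\rho\,a^{1/q},\\
\|[T_N,v']f\|_2&\le Ce^{2N}t^{1/\rho}\|v\|_*\,a^{1/q}.
\end{align*}
The first line uses \eqref{Equ trivial} with $p$ in place of $q$, and the last uses Lemma \ref{Lem seminorm} (1). Add the three estimates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop open}]
Put $T_k=\phi_k(2^{-k}A)$. These operators are uniformly bounded on $L^r$ for $2\le r\le p$. For $\tau>0$ let $t_k=\tau2^{-k}$ and $V_\tau\ff=(P_{t_k}T_kf_k)_k$.

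\emph{Step 1.} We show that, if $|\ff|\le1_E$ and $\mu(E)<\infty$, then
\begin{equation}\label{Equ restricted}
\|V_\tau\ff\|_q\le C(1+\tau^{-1})\mu(E)^{1/q}.
\end{equation}
By \eqref{Equ reduction} it is enough to estimate the commutators $[T_k,u_k]f_k$. With $v_{k,L}=u_{k,L}-u_{k,L+1}$ we have
\[
u_k=(u_k-u_{k,1})+\sum_{L=1}^{J-1}v_{k,L}+u_{k,J}.
\]
The first summand contributes at most $C\mu(E)^{1/q}$, by \eqref{Equ trivial} and Lemma \ref{Lem weights}. For fixed $k$ we have $\|u_{k,J}\|_\rho\le1$ and $\|u_{k,J}\|_*\to0$ as $J\to\infty$. So Lemma \ref{Lem restricted} shows that $[T_k,u_{k,J}]f_k\to0$ in $L^2$.

For the remaining terms, note that $2^{-k/\rho}\le(1+\tau^{-1})t_k^{1/\rho}$ and $\sum_k\|f_k\|_2^2\le\mu(E)$. Lemmas \ref{Lem restricted} and \ref{Lem weights} and H\"older's inequality in $k$ give
\[
\Bigl(\sum_k\|[T_k,v_{k,L}]f_k\|_2^2\Bigr)^{\frac12}\le CL^{\frac1\rho}\bigl(\delta_N+(1+\tau^{-1})e^{2N}2^{-L/\rho}\bigr)\mu(E)^{1/q}.
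\]
Take $N=\lceil L\log2/(4\rho)\rceil$, so that $e^{2N}\le e^22^{L/(2\rho)}$. The right hand side is then summable in $L$, and \eqref{Equ restricted} follows.

\emph{Step 2.} Split a general $\ff$ over the sets $\{2^{i-1}<|\ff|\le2^i\}$. By \eqref{Equ restricted}, $V_\tau$ maps the Lorentz space $L^{q,1}(\ell^2)$ to $L^q(\ell^2)$ with norm at most $C(1+\tau^{-1})$. It is also uniformly bounded on $L^2(\ell^2)$. Since $q\in(2,p)$ was arbitrary, real interpolation \cite[Chapter 5]{BeL} yields
\[
\|V_\tau\ff\|_{q_0}\le C_{q_0}(1+\tau^{-1})\|\ff\|_{q_0}\qquad(2<q_0<p).
\]

\emph{Step 3.} Fix $q_0\in(q,p)$ and put $U_\tau=\sum_{k\in F}\Psi_n(\tau2^{-k}A)T_k$. By Lemma \ref{Lem gluing}, $\|U_\tau\|_{q_0\to q_0}\le C_n(1+\tau^{-1})$. The spectral theorem and the common support of the $\phi_k$ give $\|U_\tau\|_{2\to2}\le C_n\min(\tau,\tau^{-1})^{2n}$. By the Riesz-Thorin theorem there is $\eta\in(0,1)$, independent of $n$, with
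\[
\|U_\tau\|_{q\to q}\le C_n(1+\tau^{-1})\min(\tau,\tau^{-1})^{2n\eta}.
\]
Choose $n$ with $2n\eta>|\theta|+1$. Then $\lambda^\theta=c\int_0^\infty\tau^{-\theta}\Psi_n(\tau\lambda)\frac{d\tau}\tau$ for some $c>0$, whence
\[
\sum_{k\in F}(2^{-k}A)^\theta T_k=c\int_0^\infty\tau^{-\theta}U_\tau\frac{d\tau}\tau.
\]
The integral converges absolutely in the norm $\|\cdot\|_{q\to q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm PL}]
As $\ddyad$ is real, the blocks are uniformly bounded on $L^r$ for all $r$ between $p$ and $p'$. Let $\phi$ be $\ddyad$ or $\widetilde\varphi=\ddyad_{-1}+\ddyad_0+\ddyad_1$. By Proposition \ref{Prop open} and duality, for every $\theta\in\R$ the operators
\[
\sum_{n\in F}a_n(2^{-n}A)^\theta\phi(2^{-n}A),\qquad|a_n|\le1,
\]
are uniformly bounded on $L^q$ and on $L^{q'}$. In particular \eqref{Equ unconditional} holds. Khintchine's inequality gives, for $r\in\{q,q'\}$,
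\begin{equation}\label{Equ upper}
\Bigl\|\Bigl(\sum_n|(2^{-n}A)^\theta\phi(2^{-n}A)g|^2\Bigr)^{\frac12}\Bigr\|_r\le C\|g\|_r.
\end{equation}
With $-\theta$ in place of $\theta$, $\phi=\ddyad$ and $g=A^\theta f$, this bounds the right hand side of \eqref{Equ fractional} by the left. For the converse, apply \eqref{Equ upper} with $r=q'$ to
\[
\spr{A^\theta f}{g}=\sum_n\spr{2^{n\theta}\ddyad_n(A)f}{(2^{-n}A)^\theta\widetilde\varphi(2^{-n}A)g}\qquad(g\in L^2\cap L^{q'}).
\]
The case $\theta=0$ and \eqref{Equ unconditional} together give \eqref{Equ PL}.

For $f\in L^1\cap L^\infty$ the series $\sum_n\ddyad_n(A)f$ converges unconditionally to $f$ in $L^2$. Its finite subsums are bounded in $L^r$ for an exponent $r$ slightly further from $2$ than $q$. H\"older's inequality gives unconditional convergence in $L^q$, and this extends to all $f\in L^q$ by density.
\end{proof}

\section{From single blocks to a functional calculus}\label{Sec Calculus}

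In this section $1<p<\infty$ and $\kappa=|\frac12-\frac1p|$. All conclusions hold on the space $L^p$ on which the hypothesis is made. The case $p=2$ is trivial, so by duality we may assume in the proofs that $p>2$. We then use Section \ref{Sec Commutators} with $q=p$, so that $1/\rho=\kappa$.

\begin{thm}\label{Thm calculus}
Let $A$ generate a symmetric contraction semigroup and satisfy \eqref{Equ local} for some $1\le r\le\infty$ and $\alpha>\frac1r$. Then for every $\beta>\alpha$,
\[
\|m(A)\|_{p\to p}\le C_\beta\|m\|_{\beta,r}.
\]
In particular $A$ has the Paley-Littlewood decomposition on $L^p$ for every dyadic partition of unity. If $r=\infty$, that is, if $A$ has an $\Mih^\alpha_1$ calculus on $L^p$, then it has an $\Mih^\beta$ calculus for all $\beta>\alpha$, and \eqref{Equ Intro BIP} holds.
\end{thm}

We estimate commutators through the resolvent. For $0<\omega\le\pi$ put
\[
M_p(\omega)=\sup\{\|\lambda(\lambda-A)^{-1}\|_{p\to p}:|\arg\lambda|=\omega\}.
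\]
Then $M_p(\omega)=M_{p'}(\omega)$. Letting $\lambda\to\infty$ shows that $M_p(\omega)\ge1$.

\begin{lem}\label{Lem resolvent}~
\begin{enumerate}
\item If \eqref{Equ local} holds with $\|\phi\|_{C^N}$ on its right hand side, then $M_p(\omega)\le C\omega^{-N-1}$.
\item If $p>2$, $|\arg\lambda|=\omega\le\frac\pi2$ and $M_p(\omega)<\infty$, then
\[
\com\bigl(\lambda(\lambda-A)^{-1}\bigr)\le C\omega^{-1}M_p(\omega)|\lambda|^{-\kappa}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lambda=\zeta/t$ with $|\zeta|=1$ and $t>0$, and let $R=(1+tA)^{-1}=\int_0^\infty e^{-x}P_{xt}\,dx$.

(1) We have $\lambda(\lambda-A)^{-1}=R+h(tA)$, where $h(x)=\frac{(1+\zeta)x}{(\zeta-x)(1+x)}$. For $j\le N$, $|x^jh^{(j)}(x)|\le C\omega^{-N-1}\min(x,x^{-1})$. Apply the hypothesis to $\ddyad\cdot h(2^kt\,\cdot)$ and sum over $k$.

(2) By Lemma \ref{Lem seminorm} (2), $\com(R)\le Ct^\kappa$. The operator $G=(1+\zeta)(\zeta-tA)^{-1}-I$ satisfies $\|G\|_{2\to2}\le C/\omega$ and $\|G\|_{p\to p}\le3M_p(\omega)$. On both spaces its inverse is $(1+\zeta)R-I$. Thus $[G,v]=-G[G^{-1},v]G$, which means that
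\[
[(\zeta-tA)^{-1},v]=-G\,[R,v]\,G
\]
as operators from $L^p$ to $L^2$. The claim follows, since $\lambda(\lambda-A)^{-1}=\zeta(\zeta-tA)^{-1}$.
\end{proof}

The next proposition is the analogue of Seeger's inequality \cite{See}.

\begin{prop}\label{Prop Seeger}
Assume that $M_p(\omega)\le C_0\omega^{-\nu}$ for $0<\omega\le\frac\pi2$, and let $N\ge\nu+2$ be an integer. Let $\phi_k\in C_c^\infty$ have support in $[\frac14,4]$ and satisfy
\[
\|\phi_k\|_\infty+\|\phi_k(2^{-k}A)\|_{p\to p}\le M,\qquad\|\phi_k\|_{C^N}\le K\qquad(k\in\Z).
\]
Then
\[
\Bigl\|\sum_k\phi_k(2^{-k}A)\Bigr\|_{p\to p}\le CM\bigl(\log(2+K/M)\bigr)^\kappa,
\]
where $C$ depends only on $p$, $C_0$ and $N$.
\end{prop}

\begin{proof}
Let $\phi$ be smooth with support in $[\frac18,8]$. Put $\phi^\sharp(x+iy)=\vartheta(y)\sum_{j<N}\phi^{(j)}(x)(iy)^j/j!$, where $\vartheta\in C_c^\infty(-1,1)$ equals $1$ near $0$. Then $|\overline\partial\phi^\sharp|\le C\|\phi\|_{C^N}|y|^{N-1}$. The Helffer-Sj\"ostrand formula \cite[Section 2.2]{Dav} reads
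\[
\phi(tA)=-\frac1\pi\int_\C\overline\partial\phi^\sharp(z)\,(z-tA)^{-1}\,dx\,dy.
\]
On the support of $\phi^\sharp$ we have $|z|\cong1$ and $|\arg z|\cong|y|$. So the hypothesis and Lemma \ref{Lem resolvent} (2) give
\begin{equation}\label{Equ HS}
\|\phi(tA)\|_{p\to p}\le C\|\phi\|_{C^N},\qquad\com(\phi(tA))\le C\|\phi\|_{C^N}t^\kappa.
\end{equation}
Choose a smooth $\chi$ supported in $[\frac18,8]$ with $\chi\Psi_1=1$ on $[\frac14,4]$. Let $t_k=2^{-k}$ and $T_k=(\chi\phi_k)(t_kA)$. By \eqref{Equ HS}, $T_k$ has norm at most $CM$ on $L^2$ and $L^p$, and $\com(T_k)\le CKt_k^\kappa$. As $\phi_k(t_kA)=\Psi_1(t_kA)T_k$, Proposition \ref{Prop log} and Lemma \ref{Lem gluing} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm calculus}]
By Lemma \ref{Lem resolvent} (1), Proposition \ref{Prop Seeger} applies with some $N$. Let $\|m\|_{\beta,r}\le1$ and $\phi_k=\ddyad\cdot m(2^k\cdot)$. Let $(\Lambda_j)_{j\ge0}$ be the usual dyadic Fourier decomposition on $\R$, and choose $\chi\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,2]$. Then $\phi_k=\sum_j\phi_{k,j}$ with $\phi_{k,j}=\chi\cdot\Lambda_j\phi_k$, and
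\[
\|\phi_{k,j}\|_\infty\le C\|\phi_{k,j}\|_{\Bes^\alpha_{r,1}}\le C2^{-j(\beta-\alpha)},\qquad\|\phi_{k,j}\|_{C^N}\le C2^{jN}.
\]
Hence \eqref{Equ local} and Proposition \ref{Prop Seeger} give
\[
\Bigl\|\sum_k\phi_{k,j}(2^{-k}A)\Bigr\|_{p\to p}\le C(1+j)^\kappa2^{-j(\beta-\alpha)}.
\]
Summation over $j$ bounds $m(A)$. The choice $m=\sum_na_n\ddyad_n$ gives \eqref{Equ unconditional}. For \eqref{Equ Intro BIP}, apply Proposition \ref{Prop Seeger} to $\phi_k(\lambda)=(2^k\lambda)^{i\xi}\ddyad(\lambda)$, with $M=C(1+|\xi|)^\alpha$ and $K=C(1+|\xi|)^N$.
\end{proof}

\begin{cor}\label{Cor equivalences}
For the generator of a symmetric contraction semigroup and $1<p<\infty$, the following are equivalent.
\begin{enumerate}
\item For every $\phi\in C_c^\infty(\R_+)$, $\sup_n\|\phi(2^{-n}A)\|_{p\to p}<\infty$.
\item For every $\phi\in C_c^\infty(\R_+)$, $\|(\sum_n|\phi(2^{-n}A)f|^2)^{1/2}\|_p\le C_\phi\|f\|_p$.
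\item $M_p(\omega)=O(\omega^{-\nu})$ on $(0,\frac\pi2]$ for some $\nu$.
\item $A$ has an $\Mih^\beta$ calculus on $L^p$ for some $\beta$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1). By the Banach-Steinhaus theorem on the Fr\'echet space of smooth functions supported in $[\frac14,4]$, condition \eqref{Equ local} holds with some $C^N$ norm. This gives (3) by Lemma \ref{Lem resolvent}. Next, (3) implies (4) by \eqref{Equ HS} and Theorem \ref{Thm calculus}. Khintchine's inequality shows that (4) implies (2), and (2) clearly implies (1).
\end{proof}

\begin{cor}\label{Cor Hormander}
If $\|e^{-zA}\|_{p\to p}\le C(|z|/\Re z)^\alpha$ for $\Re z>0$ and some $\alpha>0$, then for every $\beta>\alpha+\frac12$,
\[
\|m(A)\|_{p\to p}\le C_\beta\sup_{t>0}\|\ddyad\cdot m(t\cdot)\|_{W^\beta_2}.
\]
\end{cor}

\begin{proof}
Let $\supp\phi\subset[\frac14,4]$ and $g(\lambda)=e^\lambda\phi(\lambda)$. Then $\phi(tA)=\frac1{2\pi}\int\hat g(\xi)e^{-(1-i\xi)tA}\,d\xi$, and $\int|\hat g(\xi)|(1+|\xi|)^\alpha d\xi\le C\|\phi\|_{\Bes^{\alpha+1/2}_{2,1}}$. Thus \eqref{Equ local} holds with $r=2$ and order $\alpha+\frac12$.
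\end{proof}

We turn to generators that need not be $0$-sectorial on $L^p$. Let $A_p$ be the realization of $A$ on $L^p$ and $\omega(A_p)$ its angle of sectoriality. Let $\omega_{\HI}(A_p)$ be the infimum of the angles for which it has a bounded $\HI$ calculus.

\begin{thm}\label{Thm angle}
Let $A$ generate a symmetric contraction semigroup, let $0<\omega\le\frac\pi2$, and assume $M_p(\omega)<\infty$. Then for $\sigma>\omega$ and $m\in\HI(\Sigma_\sigma)$,
\[
\|m(A)\|_{p\to p}\le C_pM_p(\omega)\bigl(\log(2+1/\omega)\bigr)^\kappa\|m\|_{\infty,\sigma}.
\]
Consequently $\omega_{\HI}(A_p)=\omega(A_p)$ for all $1<p<\infty$.
\end{thm}

\begin{proof}
Let $\|m\|_{\infty,\sigma}\le1$, $h(\lambda)=\lambda(1+\lambda)^{-2}$ and $t_k=\tau2^{-k}$. Put
\[
T_{k,\tau}=m(A)h(t_kA)=\frac1{2\pi i}\int_{\partial\Sigma_\omega}m(\lambda)h(t_k\lambda)\,\lambda(\lambda-A)^{-1}\frac{d\lambda}\lambda.
\]
This operator has norm at most $CM_p(\omega)$ on $L^2$ and on $L^p$. Since $\kappa<1$, Lemma \ref{Lem resolvent} (2) gives $\com(T_{k,\tau})\le C\omega^{-1}M_p(\omega)t_k^\kappa$. By Proposition \ref{Prop log} and Lemma \ref{Lem gluing}, the operators $\sum_k\Psi_1(t_kA)T_{k,\tau}$ satisfy the asserted bound, uniformly in $\tau$. It remains to note that, for some constant $c>0$,
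\[
m(A)=c\int_1^2\sum_{k\in\Z}\Psi_1(\tau2^{-k}A)T_{k,\tau}\frac{d\tau}\tau.
\]
For the last assertion, $\omega(A_p)\le\omega_{\HI}(A_p)<\frac\pi2$ by Cowling's theorem. Moreover $M_p(\omega)<\infty$ for every $\omega>\omega(A_p)$, because the resolvents of $A$ and $A_p$ agree outside the sector by analytic continuation.
\end{proof}

\section{Examples and counterexamples}\label{Sec Examples}

\subsection{Spaces without the doubling property}

Let $\Omega$ carry a measurable metric $d$ with $\mu(B(x,R))\le CR^\nu$. Assume that the symmetric contraction semigroup $P_t$ has a kernel with
\[
|p_t(x,y)|\le Ct^{-\nu/2}\exp(-c\,d(x,y)/\sqrt t).
\]
No lower bound on the volume of balls is required. In a non-doubling setting of this kind, with Poisson bounds, Besov spaces were studied in \cite{BDY} and \cite[Section 6]{KW1}.

The blocks are estimated by a standard argument going back to Dixmier \cite{Dix}. The norm $\sup_y\int|k(x,y)|e^{c\,d(x,y)/(2\sqrt t)}d\mu(x)$ is submultiplicative on kernels, and it is at most $C$ for $p_t$. So it is at most $Ce^{C|\xi|}$ for the kernel $k_\xi$ of $e^{i\xi P_t}P_t$. Hence $k_\xi(\cdot,y)$ has bounded $L^1$ norm outside the ball of radius $C'(1+|\xi|)\sqrt t$ about $y$. Inside this ball we use the Cauchy-Schwarz inequality and $\|k_\xi(\cdot,y)\|_2=\|p_t(\cdot,y)\|_2\le Ct^{-\nu/4}$. This gives
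\[
\|e^{i\xi P_t}P_t\|_{1\to1}\le C(1+|\xi|)^{\nu/2}.
\]
Write $\phi(\lambda)=g(e^{-\lambda})e^{-\lambda}$ and use Fourier inversion for $g$. Then \eqref{Equ local} follows with $r=2$ and $\alpha=\frac{\nu+1}2$, first for $p=1$ and then for all $p$. By Theorems \ref{Thm PL} and \ref{Thm calculus}, the equivalences \eqref{Equ PL} and \eqref{Equ fractional} and H\"ormander's theorem of any order $\beta>\frac{\nu+1}2$ hold on all $L^p$, $1<p<\infty$.

\subsection{Failure at the endpoint}\label{Subsec Endpoint}

\begin{thm}\label{Thm endpoint}
Let $p\in(1,\infty)\setminus\{2\}$ and let $(\ddyad_n)$ be any dyadic partition of unity. There is a generator $A$ of a symmetric contraction semigroup on a countable measure space such that $\sup_n\|\ddyad_n(A)\|_{p\to p}<\infty$ but \eqref{Equ PL} fails on $L^p$. If $\ddyad=1$ near $1$, the semigroup can be chosen positive.
\end{thm}

By duality we may assume $p>2$. Put $\kappa=\frac12-\frac1p$. The construction exploits the fact that $n$ disjointly supported unit vectors of $L^p$ have a sum of norm $n^{1/p}$, whereas $n$ Rademacher functions have a sum of norm at least $n^{1/2}$. Fackler \cite{Fa} used this discrepancy to construct counterexamples to maximal regularity.

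Fix $n\ge2$. Let $\mathcal S=\mathcal S_0\sqcup\mathcal S_1$ be a countable set with weights $\mu_j>0$. Let $\lambda_0\in[1,2]$, and let $W$ be self-adjoint on $\ell^2(\mathcal S,\mu)$ with
\begin{equation}\label{Equ weak coupling}
2^{n+1}\|W\|_{\infty\to\infty}\le1.
\end{equation}
Put $J=\lambda_0+W$. Give $E=\{\pm1\}^n$ the uniform probability. Let $r_k$ be its coordinate functions and $\E_k$ the conditional expectation given $r_1,\dots,r_k$. Define
\[
\Omega=\bigl(\mathcal S_0\sqcup(\mathcal S_1\times\{1,\dots,n\})\bigr)\times E,
\]
where each copy of $j\in\mathcal S$ has weight $\mu_j$. For a function $y$ on $\mathcal S$, let $y^{(k)}$ be its copy on $\mathcal S_0\sqcup(\mathcal S_1\times\{k\})$, extended by zero, and let $\iota_ky=y^{(k)}\otimes r_k$. The maps $\iota_k$ are isometric in every $L^r$ norm and have mutually orthogonal ranges. Set
\[
A_0=\E_0+\lambda_0\sum_{k=1}^n2^k(\E_k-\E_{k-1}),\qquad A=A_0+\sum_{k=1}^n2^k\iota_kW\iota_k^*,
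\]
where $A_0$ acts in the variable of $E$.

The operator $A_0-I$ is a nonnegative combination of the $I-\E_k$. So $e^{-tA_0}$ is positive and $\|e^{-tA_0}\|_{\infty\to\infty}\le e^{-t}$. By \eqref{Equ weak coupling} and bounded perturbation, $e^{-tA}$ is a symmetric contraction semigroup. Moreover $A\iota_k=2^k\iota_kJ$, and
\[
m(A)=m(A_0)+\sum_{k=1}^n\iota_k\bigl(m(2^kJ)-m(2^k\lambda_0)\bigr)\iota_k^*.
\]
In particular $A$ is injective. The spectral projections of $A_0$ onto its eigenspaces have norm at most $2$ on $L^p$. If $\phi$ is supported in $[\frac14,4]$, only boundedly many $k$ contribute to $\phi(2^{-i}A)$. Therefore
\begin{equation}\label{Equ block bound}
\sup_i\|\phi(2^{-i}A)\|_{p\to p}\le C\bigl(\|\phi\|_\infty+\sup_i\|\phi(2^{-i}J)\|_{p\to p}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm endpoint}]
We choose $J$ for each $n$ and then take the direct sum over $n$.

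\emph{Step 1: Fourier coefficients.} Let $\lambda_1=\max\supp\ddyad\in(1,2]$. For small $\varepsilon>0$ put $\lambda_0=\lambda_1-\varepsilon$ and $g(x)=\ddyad(\lambda_0-\varepsilon\cos x)$. Let $\gamma_d=\gamma_{-d}$ be the Fourier coefficients of $g$, and $b_d=d^4|\gamma_d|$ for $d\ge1$. Fix $\varepsilon$ so small that
\[
\lambda_1-2\varepsilon\ge1,\qquad\|g^{(4)}\|_\infty\le\tfrac12,\qquad2^{n+2}\varepsilon e^{1/(2\kappa)}\le1.
\]
Then $b_d\le\frac12$ and $b_d\to0$. The function $g$ is nonzero and vanishes to infinite order at $\pi$. It is therefore not analytic, and $\limsup b_d^{1/d}=1$.

Choose a large $D_0$ such that $b_{D_0}^{1/D_0}$ is close to $1$ and equals $\max_{d\le D_0}b_d^{1/d}$. Let $D$ maximize $b_d$ over $d\ge D_0$. Then
\[
b_d\le b_D^{\min(d/D,1)}\quad(d\ge1),\qquad\sigma_0:=\tfrac1D\log\tfrac1{|\gamma_D|}\in(0,1].
\]
Put $d'=\min(d,D/2)$. The convex function $x\mapsto\frac{2x}D\log D-\log x$ is at most $1$ at $x=1$ and at $x=D/2$. Hence $D^{2d'/D}\le ed$, and
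\begin{equation}\label{Equ coefficients}
|\gamma_d|e^{\sigma_0d'}=d^{-4}b_d\,b_D^{-d'/D}D^{4d'/D}\le e^2d^{-2}\qquad(d\ge1).
\end{equation}

\emph{Step 2: the operator $J$.} Let $\mathcal S=\Z$, $\mathcal S_0=\{j\le D/2\}$ and $\mathcal S_1=\{j>D/2\}$. For $0\le\sigma\le\sigma_0$ define
\[
\mu_j^\kappa=\exp\bigl(\sigma\max(0,\min(j,D))\bigr),\qquad(Wy)_i=-\frac\varepsilon2\sum_{j=i\pm1}\Bigl(\frac{\mu_j}{\mu_i}\Bigr)^{\frac12}y_j.
\]
Then $\|W\|_{\infty\to\infty}\le\varepsilon e^{1/(2\kappa)}$, so \eqref{Equ weak coupling} holds. Conjugation by $\mu^{1/2}$ turns $J$ into the convolution with symbol $\lambda_0-\varepsilon\cos x$. Thus its spectrum lies in $[1,2]$. Under the isometry $y\mapsto\mu^{1/p}y$ onto unweighted $\ell^p(\Z)$, the operator $\ddyad(J)$ has the matrix
\[
\gamma_{j-i}(\mu_j/\mu_i)^\kappa\qquad(i,j\in\Z).
\]
Let $Z_\sigma$ be its corner with $i\in\mathcal S_0$ and $j\in\mathcal S_1$. Outside this corner, $(\mu_j/\mu_i)^\kappa\le\exp(\sigma\min(|j-i|,D/2))$. By \eqref{Equ coefficients}, the rest of the matrix has norm at most a constant depending only on $\ddyad$.

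The norm of $Z_\sigma$ on $\ell^p$ is continuous in $\sigma$. At $\sigma=0$ it is at most $\sum_{d\ge1}|\gamma_d|<1$. At $\sigma=\sigma_0$ it is at least $1$, as the entry $(0,D)$ shows. Fix $\sigma$ so that this norm equals $1$. Then $\|\ddyad(J)\|_{p\to p}\le C$. Since $\ddyad_1(J)=I-\ddyad(J)$ and all other $\ddyad_i(J)$ vanish, \eqref{Equ block bound} gives $\sup_i\|\ddyad_i(A)\|_{p\to p}\le C$, independently of $n$.

\emph{Step 3: the square function.} Choose $y$ with finite support in $\mathcal S_1$, $\|y\|_p=1$ and $\|1_{\mathcal S_0}\ddyad(J)y\|_p\ge\frac12$. Let $f=\sum_k\iota_ky$, summed over the even $k\in\{1,\dots,n\}$. The summands have disjoint supports, so $\|f\|_p\le n^{1/p}$. For these $k$ we have $\ddyad_k(A)f=\iota_k\ddyad(J)y$. On $\mathcal S_0\times E$ all these functions have the same modulus. Hence
\[
\Bigl\|\Bigl(\sum_k|\ddyad_k(A)f|^2\Bigr)^{\frac12}\Bigr\|_p\ge\tfrac12\lfloor n/2\rfloor^{\frac12}\ge c\,n^\kappa\|f\|_p.
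\]
So \eqref{Equ PL} fails for the direct sum.

\emph{Step 4: positivity.} Suppose that $\ddyad=1$ near $1$. Put $\iota_k^+y=y^{(k)}\otimes1$ and $A^+=A+\sum_k2^k\iota_k^+W(\iota_k^+)^*$. Since the entries of $W$ are nonpositive and $1+r_k(x)r_k(x')\ge0$, the operator $A_0-A^+$ is positivity preserving. Its norm on $L^\infty$ is at most $2^{n+2}\|W\|_{\infty\to\infty}\le1$. Hence $e^{-tA^+}$ is a positive symmetric contraction semigroup. The operators $A^+$ and $A$ differ only on the reducing subspace of functions that are constant in the variable of $E$. There $A=I$, and the spectrum of $A^+$ lies in $\{\ddyad=1\}$ if $\varepsilon$ is small enough. Thus $\ddyad_i(A^+)=\ddyad_i(A)$ for all $i$.
\end{proof}

\subsection{Sharpness of the logarithm}

\begin{prop}
Let $2<p<\infty$, $\kappa=\frac12-\frac1p$ and $0<\alpha<2\kappa$. There is a generator $A$ of a symmetric contraction semigroup with an $\Mih^\alpha_1$ calculus on $L^p$ such that
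\[
\limsup_{\xi\to\infty}\frac{\|A^{i\xi}\|_{p\to p}}{\xi^\alpha(\log\xi)^\kappa}>0.
\]
In particular $A$ has no $\Mih^\alpha$ calculus on $L^p$.
\end{prop}

\begin{proof}
In the construction of Subsection \ref{Subsec Endpoint} take $\mathcal S_0=\{0\}$, $\mathcal S_1=\{1\}$, $\mu_0=1$, $\mu_1=\Lambda$ and $\lambda_0=1$. Let $W(y_0,y_1)=(\delta y_1,\delta y_0/\Lambda)$, with $\delta=2^{-n-1}$ and $\Lambda=\delta^{-\alpha/(\kappa-\alpha/2)}$. The eigenvalues of $W$ are $\pm\eta$, where $\eta=\delta\Lambda^{-1/2}$. We have $\log(1/\eta)\cong n$ and $\|W\|_{p\to p}=\delta\Lambda^{-1/p}=\eta^{1-\alpha}$. Furthermore
\[
m(J)=\frac{m(1+\eta)+m(1-\eta)}2\,I+\frac{m(1+\eta)-m(1-\eta)}{2\eta}\,W.
\]
As $\alpha<1$, this and \eqref{Equ block bound} give $\sup_i\|\phi(2^{-i}A)\|_{p\to p}\le C\|\phi\|_{C^\alpha}$ for $\supp\phi\subset[\frac14,4]$, uniformly in $n$.

Let $\xi=\pi/\log\frac{1+\eta}{1-\eta}\cong\eta^{-1}$ and $y=(0,\Lambda^{-1/p})$. Then $\|y\|_p=1$ and $|(J^{i\xi}y)_0|=\eta^{-\alpha}$. The function $f=\sum_k2^{-ik\xi}\iota_ky$ has norm $n^{1/p}$, and on $\{0\}\times E$ we have $A^{i\xi}f=(J^{i\xi}y)_0\sum_kr_k$. Hence $\|A^{i\xi}\|_{p\to p}\ge n^\kappa\eta^{-\alpha}\ge c\,\xi^\alpha(\log\xi)^\kappa$. Take the direct sum over $n$. The last assertion follows from $\|\lambda^{i\xi}\|_{\Mih^\alpha}\le C(1+|\xi|)^\alpha$.
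\end{proof}

\subsection{A self-adjoint operator without contractivity}\label{Subsec General}

We finally show that contractivity cannot be replaced by a bounded $\HI$ calculus in Theorems \ref{Thm PL}, \ref{Thm calculus} and \ref{Thm angle}. The measure space below is countable, so that $L^p(\Omega)$ is isometric to $\ell^p$.

\begin{thm}\label{Thm general}
There are a countable measure space $\Omega$ and a self-adjoint operator $A\ge\frac12$ on $L^2(\Omega)$ with the following properties.
\begin{enumerate}
\item On every $L^p$, $1<p<\infty$, $A$ is $0$-sectorial and has both a bounded $\HI(\Sigma_{\pi/3})$ calculus and an $\Mih^1_1$ calculus.
\item For $p\ne2$, \eqref{Equ PL} fails on $L^p$ for every dyadic partition of unity.
\item For $p\ne2$, $\omega_{\HI}(A_p)\ge\log2\cdot\sinh(|\frac12-\frac1p|\log2)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
For $j\in\Z$ let $\mathcal D_j$ be the partition of $\N_0$ into consecutive intervals of length $2^{\max(j,0)}$. Let $\Omega$ be the disjoint union, over all $j\in\Z$ and $I\in\mathcal D_j$, of the cubes $\{\pm1\}^I$, each with its uniform probability. For $k\in I\in\mathcal D_j$ let $r_{j,k}$ be the $k$-th coordinate on the cube $(j,I)$, extended by zero. These functions are orthonormal. Let $V$ be their closed span in $L^2$. By Khintchine's inequality, the orthogonal projection onto $V$ is bounded on $L^p$ for $1<p<\infty$, and
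\begin{equation}\label{Equ mixed}
\Bigl\|\sum_{j,k}c_{j,k}r_{j,k}\Bigr\|_p\cong\Bigl(\sum_j\sum_{I\in\mathcal D_j}\Bigl(\sum_{k\in I}|c_{j,k}|^2\Bigr)^{\frac p2}\Bigr)^{\frac1p}.
\end{equation}
Define commuting self-adjoint operators on $V$ by
\[
Xr_{j,k}=\tfrac12(r_{j-1,k}+r_{j+1,k}),\qquad Dr_{j,k}=8^kr_{j,k}.
\]
Let $A=2^XD$ on $V$ and $A=I$ on $V^\perp$. Put $\kappa=|\frac12-\frac1p|$.

(1) Each interval of $\mathcal D_{j+1}$ is a union of at most two intervals of $\mathcal D_j$. So, for the norm on the right of \eqref{Equ mixed}, $X$ has norm at most $2^\kappa\le\sqrt2$. For the same norm, a diagonal operator is bounded by the supremum of its entries. Since $\frac32\log2<\frac\pi3$, for $m\in\HI(\Sigma_{\pi/3})$ we have on $V$
\[
m(A)=\frac1{2\pi i}\int_{|z|=3/2}m(2^zD)(z-X)^{-1}\,dz.
\]
This proves that the $\HI(\Sigma_{\pi/3})$ calculus is bounded.

For fixed $k$ the functions $r_{j,k}$ have disjoint supports. They span a contractively complemented copy of $\ell^p(\Z)$, on which $m(A)$ is convolution with the Fourier coefficients of $x\mapsto m(8^k2^{\cos x})$. Let $m=\phi(2^{-i}\cdot)$ with $\supp\phi\subset[\frac14,4]$. Then at most three values of $k$ contribute, and for each the coefficients have $\ell^1$ norm at most $C\|\phi\|_{C^1}$. This gives the $\Mih^1_1$ calculus. The proof of Lemma \ref{Lem resolvent} (1) uses the semigroup only through $\sup_t\|(1+tA)^{-1}\|_{p\to p}<\infty$, which follows here from the $\HI$ calculus. Hence $M_p(\omega)\le C\omega^{-2}$, and $A_p$ is $0$-sectorial.

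(2) and (3). By duality assume $p>2$. Suppose that $m$ is smooth and bounded, and that $m(8^k\lambda)=\epsilon_km(\lambda)$ for $\lambda\in[\frac12,2]$ and $k\ge0$, with $|\epsilon_k|=1$. Let $\gamma_d=\gamma_{-d}$ be the Fourier coefficients of $g(x)=m(2^{\cos x})$. For $d\ge0$, the function $f=\sum_{k<2^d}r_{0,k}$ has norm $2^{d/p}$. On the cube $(d,[0,2^d))$ we have $m(A)f=\gamma_d\sum_{k<2^d}\epsilon_kr_{d,k}$. Thus
\[
|\gamma_d|\le2^{-\kappa|d|}\|m(A)\|_{p\to p}\qquad(d\in\Z).
\]
If $m(A)$ is bounded on $L^p$, it follows that $g$ extends holomorphically to the strip $|\Im x|<\kappa\log2$, with
\begin{equation}\label{Equ strip}
|g(x+iy)|\le C_y\|m(A)\|_{p\to p}\qquad(x\in\R,\ |y|<\kappa\log2).
\end{equation}

For $m=\sum_k\ddyad_{3k}$, the function $g(x)=\ddyad(2^{\cos x})$ vanishes to infinite order at $0$ and equals $1$ at $\frac\pi2$. It is not analytic, so $m(A)$ is unbounded on $L^p$. This proves (2).

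For $m(\lambda)=\lambda^{i\xi}$ with $\xi>0$, evaluate \eqref{Equ strip} at $\frac\pi2+iy$, where $0<y<\kappa\log2$. This gives $\exp(\xi\log2\cdot\sinh y)\le C_y\|A^{i\xi}\|_{p\to p}$. A bounded $\HI(\Sigma_\omega)$ calculus implies $\|A^{i\xi}\|_{p\to p}\le Ce^{\omega\xi}$. Letting $\xi\to\infty$ and then $y\to\kappa\log2$ proves (3).
\end{proof}

\begin{thebibliography}{COSY}

\bibitem[BeL]{BeL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem[BDY]{BDY} H.-Q. Bui, X. T. Duong and L. Yan, Calder\'on reproducing formulas and new Besov spaces associated with operators, \emph{Adv. Math.} 229 (2012), 2449--2502.

\bibitem[Bur]{Bur} D. L. Burkholder, Distribution function inequalities for martingales, \emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem[Car]{Car} A. Carbery, Variants of the Calder\'on-Zygmund theory for $L^p$-spaces, \emph{Rev. Mat. Iberoamericana} 2 (1986), 381--396.

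\bibitem[CD]{CD} A. Carbonaro and O. Dragi\v cevi\'c, Functional calculus for generators of symmetric contraction semigroups, \emph{Duke Math. J.} 166 (2017), 937--974.

\bibitem[COSY]{COSY} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan, Sharp spectral multipliers without semigroup framework and application to random walks, arXiv:1902.11002.

\bibitem[Cow]{Cow} M. Cowling, Harmonic analysis on semigroups, \emph{Ann. of Math.} 117 (1983), 267--283.

\bibitem[CDMY]{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, Banach space operators with a bounded $H^\infty$ functional calculus, \emph{J. Austral. Math. Soc. Ser. A} 60 (1996), 51--89.

\bibitem[Dav]{Dav} E. B. Davies, \emph{Spectral theory and differential operators}, Cambridge University Press, 1995.

\bibitem[Dix]{Dix} J. Dixmier, Op\'erateurs de rang fini dans les repr\'esentations unitaires, \emph{Publ. Math. IH\'ES} 6 (1960), 13--25.

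\bibitem[DOS]{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, Plancherel-type estimates and sharp spectral multipliers, \emph{J. Funct. Anal.} 196 (2002), 443--485.

\bibitem[Fa]{Fa} S. Fackler, The Kalton-Lancien theorem revisited: maximal regularity does not extrapolate, \emph{J. Funct. Anal.} 266 (2014), 121--138.

\bibitem[He]{He} D. He, Holomorphic calculus on $L^p(\ell^q)$ with optimal angle, arXiv:2611.07430.

\bibitem[Kal]{Kal} N. J. Kalton, A remark on sectorial operators with an $H^\infty$-calculus, \emph{Contemp. Math.} 321 (2003), 91--99.

\bibitem[KLW]{KLW} N. J. Kalton, E. Lorist and L. Weis, Euclidean structures and operator theory in Banach spaces, \emph{Mem. Amer. Math. Soc.} 288 (2023); arXiv:1912.09347.

\bibitem[Kip]{Kip} C. Kipnis, Majoration des semi-groupes de contractions de $L^1$ et applications, \emph{Ann. Inst. H. Poincar\'e Sect. B} 10 (1974), 369--384.

\bibitem[KW1]{KW1} C. Kriegler and L. Weis, Paley-Littlewood decomposition for sectorial operators and interpolation spaces, \emph{Math. Nachr.} 289 (2016), 1488--1525.

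\bibitem[KW2]{KW2} C. Kriegler and L. Weis, Spectral multiplier theorems via $H^\infty$ calculus and $R$-bounds, \emph{Math. Z.} 289 (2018), 405--444; arXiv:1612.04142.

\bibitem[Kub]{Kub} Y. Kubokawa, Ergodic theorems for contraction semi-groups, \emph{J. Math. Soc. Japan} 27 (1975), 184--193.

\bibitem[Me]{Me} S. Meda, A general multiplier theorem, \emph{Proc. Amer. Math. Soc.} 110 (1990), 639--647.

\bibitem[See]{See} A. Seeger, Some inequalities for singular convolution operators in $L^p$-spaces, \emph{Trans. Amer. Math. Soc.} 308 (1988), 259--272.

\bibitem[SYY]{SYY} A. Sikora, L. Yan and X. Yao, Sharp spectral multipliers for operators satisfying generalized Gaussian estimates, \emph{J. Funct. Anal.} 266 (2014), 368--409.

\bibitem[St]{St} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood-Paley theory}, Princeton University Press, 1970.

\bibitem[Tag]{Tag} R. J. Taggart, Pointwise convergence for semigroups in vector-valued $L^p$ spaces, \emph{Math. Z.} 261 (2009), 933--949.

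\bibitem[Var]{Var} N. Th. Varopoulos, Hardy-Littlewood theory for semigroups, \emph{J. Funct. Anal.} 63 (1985), 240--260.

\end{thebibliography}

\end{document}
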